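\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[vlined,boxed,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Fastest Paths in Interval Temporal Graphs\\ at the Speed of Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an interval temporal graph, each edge can be used during given time intervals, with a delay attached to each interval. With $n$ vertices, $m$ underlying edges and $M$ temporal edges, a fastest temporal path can be found in $\tO(mM)\subseteq\tO(n^2M)$ time. Aubian et al.\ proved a lower bound of $(nM)^{1-o(1)}$ under the APSP hypothesis and asked to close the gap. That hypothesis has since been refuted.

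We break the $n^2M$ bound. If min-plus products take $\tO(n^\mu)$ time, then the fastest durations and the profiles from one source to all vertices take $\tO(n^{\mu-1}M)$ time, which is currently $\tO(n^{1.993}M)$. If edges that are always present are not counted, the converse also holds, so profile computation has exactly the exponent of the min-plus product. For one pair of vertices and bounded delays we obtain $\tO(n^{\omega-1}M)$ time, currently $O(n^{1.251}M)$. The fastest durations between all pairs take $\tO(n^{1.9999}M)$ time.

We also close the gap for two restricted kinds of computation, at every density. Combinatorial algorithms need $(mM)^{1-o(1)}$ time under the combinatorial 4-clique hypothesis. With no hypothesis, monotone real circuits need $\Omega(mM/\log^4M)$ gates for delay one, while $O(M)$ gates suffice when all intervals are points.
\end{abstract}

\section{Introduction}

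A temporal graph describes a network whose links can be used only at certain times. In a \emph{point} temporal graph each appearance of an edge is a single instant, as for a scheduled train. In an \emph{interval} temporal graph it lasts for a period, as for a road that opens and closes. A \emph{fastest} temporal path minimizes the time between departure and arrival. The more informative \emph{profile} gives the earliest arrival time as a function of the departure time.

Let $n$, $m$ and $M$ be the numbers of vertices, underlying edges and edge appearances. Fastest paths take $\tO(M)$ time in the point model~\cite{Wu}. In the interval model, the best bound we know of is $\tO(mM)$, obtained by running Dijkstra's algorithm from every interval endpoint~\cite{DOS,FHS}. Aubian, Brunelli, Dragan, Ducoffe, Habib, Ibiapina and Viennot~\cite{source} showed that an $O((nM)^{1-\eps})$-time algorithm would give truly subcubic algorithms for negative triangle detection and all-pairs shortest paths (APSP). For combinatorial algorithms, they derived the same lower bound from triangle detection. They asked where the truth lies between $nM$ and $mM$, and whether one-to-all profiles can be computed in $\tO(nM)$ time.

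Alman and Vassilevska Williams~\cite{AV} have since solved APSP in truly subcubic time. The reduction of~\cite{source} from negative triangles therefore no longer gives a lower bound. It does not give an algorithm either, since it goes from APSP to temporal paths. This leaves two questions. Can the $n^2M$ bound be beaten? And what remains of the gap between the two models?

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Upper bounds} & Earlier & This paper\\
\hline
Arbitrary delays & $\tO(mM)$ \cite{DOS} & $\tO(n^{1.993}M)$, one-to-all (Th.~\ref{thm:main})\\
Delays at most $W$ & $\tO(mM)$ \cite{DOS} & $\tO(Wn^{1.251}M)$ (Th.~\ref{thm:small})\\
All pairs & $\tO(n^2M)$, method of \cite{DOS} & $\tO(n^{1.9999}M)$ (Th.~\ref{thm:allpairs})\\
\hline
\textbf{Lower bounds} & Earlier & This paper\\
\hline
All algorithms & $(nM)^{1-o(1)}$, APSP (refuted) \cite{source} & $(nM)^{1-o(1)}$, 4-clique (Th.~\ref{thm:clique})\\
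Combinatorial & $(nM)^{1-o(1)}$, triangle \cite{source} & $(mM)^{1-o(1)}$, 4-clique (Th.~\ref{thm:clique})\\
Monotone circuits & & $\Omega(mM/\log^4M)$, unconditional (Th.~\ref{thm:monotone})\\
\hline
\end{tabular}
\caption{Fastest temporal paths in the interval model. Each conditional lower bound is followed by the problem whose hardness it assumes.}
\label{tbl}
\end{table}

\paragraph*{Our contribution}
Our main result is a reduction in the direction opposite to that of~\cite{source}, with no loss in the exponent. Let $K\le M$ be the number of temporal edges that are not present all the time. For $2<\mu\le3$, we prove that one-to-all profiles can be computed in $\tO(M+(n+K)n^{\mu-1})$ time \emph{if and only if} min-plus products can be computed in $\tO(n^\mu)$ time. This gives a deterministic $\tO(n^{1.993}M)$-time algorithm for fastest paths.

For bounded delays, including the usual delays zero and one, ordinary matrix multiplication suffices. The time for one pair then drops to $n^{5/4+o(1)}M$, which beats $mM$ as soon as $m\ge n^{5/4+\eps}$. For arbitrary delays, we show that even the fastest durations between all pairs can be computed polynomially faster than $n^2M$.

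On the side of lower bounds, we raise $nM$ to the optimal $mM$ for combinatorial algorithms, in every polynomial regime of $n$, $m$ and $M$. As usual, ``combinatorial'' informally excludes fast matrix multiplication. The assumption is that such algorithms need $N^{4-o(1)}$ time to detect a 4-clique among $N$ vertices, which is stronger than the triangle assumption of~\cite{source}. The same reduction restores the bound $(nM)^{1-o(1)}$ for all algorithms, now with delay one, unless 4-cliques can be detected in truly sub\emph{cubic} time. The matrix multiplication method for 4-cliques~\cite{EG} would not achieve this even if the exponent of matrix multiplication were $2$. Under this last assumption, the factor $n^{5/4}$ for bounded delays is thus within $n^{1/4+o(1)}$ of optimal.

Finally, we prove a gap between the point and interval models that needs no hypothesis. It holds for monotone real circuits. These express dynamic programs that apply $\min$, $\max$, $+$ or any other non-decreasing binary operations in a fixed order. Table~\ref{tbl} lists the results. We do not beat $mM$ on sparse graphs, and Section~\ref{sec:conclusion} describes the obstacle.

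\subparagraph*{More related work.}
Recursively shrinking a graph to the endpoints of its changing edges is a standard technique for offline dynamic problems~\cite{Eppstein}; see also~\cite{BKN} and the look-ahead algorithms of~\cite{BNS}. There, each query concerns one snapshot of the graph. A temporal path can span many snapshots and can wait, and Proposition~\ref{prop:window} is what makes the technique apply. We also use the sampling of bridging sets from~\cite{Zwick} and lazy edge relaxation in the spirit of~\cite{Spira}. Our 4-clique gadget adapts those used for dynamic reachability and distances in~\cite{JX,SVXY}. Monotone lower bounds for cliques are due to Razborov~\cite{Razborov} and Alon and Boppana~\cite{AB}, and the method was extended to real gates in~\cite{Pudlak,HC,Jukna}. We follow that method and prove the unbalanced version that we need.

\paragraph*{Structure of the paper}
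Section~\ref{sec:prelim} fixes the notation and states the results we use. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:upper} contains the algorithms and can be read independently of it.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{source}. Times are integers. A \emph{temporal graph} $G=(V,E)$ has \emph{temporal edges} $e=(u,v,\tau_1,\tau_2,\delta)$ with $0\le\tau_1\le\tau_2\le T$ and $0\le\delta\le T$. One may enter $e$ at its tail $u$ at any time $\theta\in[\tau_1,\tau_2]$, and one then reaches its head $v$ at time $\theta+\delta$. Waiting at vertices is allowed. A \emph{temporal walk} is a sequence of such traversals. Its \emph{duration} is its arrival time minus the time at which it enters its first edge. Removing loops turns a walk into a \emph{temporal path} without increasing the duration.

The graph is \emph{undirected} if $E$ is closed under exchanging tails and heads. It is a \emph{point} temporal graph if $\tau_1=\tau_2$ for all edges. An edge is \emph{permanent} if its interval is $[0,T]$. We write $n=|V|$ and $M=|E|$. We let $m$ be the number of ordered pairs joined by a temporal edge, and $K$ the number of non-permanent temporal edges. Inputs have no isolated vertex, so $n=O(m)$. Our algorithms run on a word RAM and assume $M,T\le n^{O(1)}$. The notation $\tO$ hides polylogarithmic factors.

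For $e=(u,v,\tau_1,\tau_2,\delta)$, set
\[
f_e(\theta)=\max\{\theta,\tau_1\}+\delta\quad\text{if }\theta\le\tau_2,\qquad f_e(\theta)=\infty\quad\text{otherwise.}
\]
Suppose that each vertex $u$ has a \emph{start label} $\ell_u$, possibly infinite. The \emph{earliest arrival time} at $v$ is the minimum of $f_{e_r}\circ\dots\circ f_{e_1}(\ell_u)$ over all $u$ and all edge sequences $e_1,\dots,e_r$ leading from $u$ to $v$, with $r\ge0$. Each $f_e$ is non-decreasing and satisfies $f_e(\theta)\ge\theta$, so Dijkstra's algorithm computes these times in near-linear time~\cite{Dreyfus,BFJ}.

Fix a source $s$. Let $P_v(\tau)$ be the earliest arrival time at $v$ when $\ell_s=\tau$ is the only finite label, and let $P(\tau)=(P_v(\tau))_{v\in V}$. The non-decreasing function $P_v$ on $[0,T]$ is the \emph{$sv$-profile}. We represent it by a sorted list of linear pieces. Every temporal edge $e$ from $u$ to $v$ satisfies
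\begin{equation}\label{eq:edge}
P_v(\tau)\le f_e(P_u(\tau)).
\end{equation}
If $P_v(\tau)<\infty$, then Dijkstra's tree contains a \emph{tight} path from $s$ to $v$, that is, one whose edges all satisfy~\eqref{eq:edge} with equality. The fastest duration from $s$ to $v\ne s$ is $\min_\tau(P_v(\tau)-\tau)$. It can be read from the profile, and one more run of Dijkstra's algorithm gives a fastest path.

The \emph{min-plus product} is defined by $(Y\star Z)[i,j]=\min_k(Y[i,k]+Z[k,j])$. We call $\mu\in(2,3]$ \emph{admissible} if this product takes $\tO(n^\mu)$ time for $n\times n$ matrices whose entries are polynomially bounded integers or $\infty$. We rely on the following results. The numerical values in them come from recent preprints.
\begin{itemize}
\item[(F1)] The value $\mu=2.9995$ is admissible~\cite{AV}. After further improvements (see~\cite{SY}), so is $\mu=2.993$~\cite[Theorem~1.1]{BZ}. Both algorithms are deterministic.
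\item[(F2)] Let $\omega\in(2,3]$ be any constant such that $n\times n$ integer matrices can be multiplied with $O(n^\omega)$ operations. Every $\omega>9/4$ qualifies~\cite{OpenAI,Pass}. A min-plus product with entries in $\{0,\dots,L,\infty\}$ takes $\tO(Ln^\omega)$ time~\cite{AGM}. By repeated squaring, the same time suffices to find all distances that are at most $L$ in a digraph with non-negative integer weights.
\item[(F3)] Let $k\ge D^{18}$. Two $0/1$ matrices of sizes $k\times D$ and $D\times k$ can be preprocessed deterministically in $O(k^2/D^{0.063})$ time, so that any entry of their integer product can then be computed in $O(D^{0.437})$ time~\cite[Theorem~3]{AV}. We need this only for Theorem~\ref{thm:allpairs}.
\end{itemize}

\section{Lower bounds for fastest temporal path}\label{sec:lower}

\subsection{Lower bounds from 4-clique detection}

\begin{theorem}\label{thm:clique}
The following statements hold for computing a fastest temporal $st$-path, even in undirected temporal graphs with all delays one (resp.\ directed temporal graphs with all delays zero).
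\begin{enumerate}
\item[(i)] Fix $1\le x\le2$, $y\ge x$ and $\eps>0$. A combinatorial $O((mM)^{1-\eps})$-time algorithm for instances with $m=\Theta(n^x)$ and $M=\Theta(n^y)$ yields a combinatorial $O(N^{4-\eps'})$-time algorithm for 4-clique detection in $N$-vertex graphs, for some $\eps'>0$.
\item[(ii)] For $0<\eps\le1/3$, any $O((nM)^{1-\eps})$-time algorithm yields an $O(N^{3-3\eps})$-time algorithm for 4-clique detection.
\end{enumerate}
\end{theorem}

\begin{proof}
We give the construction with weights, for use in later remarks. Let $\Gamma$ be a 4-partite graph with parts $A,B,C,D$ of sizes $r,q,q,q$ and integer edge weights $w\in[0,U]$. Put $L=6U+1$. Number the vertices of $A$, and those of $B$, from $0$. For $(a,b)\in A\times B$, let $\sigma_{ab}=8L(qa+b)$ and call $[\sigma_{ab},\sigma_{ab}+8L-1]$ the \emph{slot} of $(a,b)$. The $q$ slots with first coordinate $a$ form an interval, the \emph{phase} of $a$. Let $T=8Lqr-1$.

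The undirected temporal graph $H_\Gamma$ has eight layers
\[
\{s\},\quad B,\quad C,\quad C',\quad D,\quad D',\quad B',\quad \{t\},
\]
where primes denote copies. For $a\in A$, $b\in B$, $c\in C$ and $d\in D$, it has the following edges.
\begin{center}
\begin{tabular}{llll}
edge & included if & present & delay\\\hline
$sb$ & $ab\in\Gamma$ & at time $\sigma_{ab}$ & $L+w(ab)$\\
$bc$ & $bc\in\Gamma$ & permanently & $L+w(bc)$\\
$cc'$ & $ac\in\Gamma$ & in the phase of $a$ & $L+w(ac)$\\
$c'd$ & $cd\in\Gamma$ & permanently & $L+w(cd)$\\
$dd'$ & $ad\in\Gamma$ & in the phase of $a$ & $L+w(ad)$\\
$d'b'$ & $bd\in\Gamma$ & permanently & $L+w(bd)$\\
$b't$ & always & in the slot of $(a,b)$ & $L$
\end{tabular}
\end{center}
It has $6q+2$ vertices, $O(q^2)$ underlying edges and $O(q^2+qr)$ temporal edges.

\begin{claim}\label{clm:clique}
$H_\Gamma$ has a temporal $st$-path of duration less than $8L$ if and only if $\Gamma$ has a 4-clique. In that case, the fastest duration is $7L$ plus the minimum weight of a 4-clique.
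\end{claim}

Given a clique $abcd$ of weight $z$, leave $s$ at time $\sigma_{ab}$ and follow $s,b,c,c',d,d',b',t$ without waiting. This takes time $7L+z<8L$. The whole path thus lies in the slot of $(a,b)$, and each edge is present when it is needed.

Conversely, a path of duration less than $8L$ leaves $s$ at some time $\sigma_{ab}$ through the edge $sb$, and it stays in the slot of $(a,b)$. All delays are at least $L$, so it has at most seven edges. It therefore visits each layer exactly once. The only edge at $t$ in this slot is $b't$, so the path is $s,b,c,c',d,d',b',t$ for some $c$ and $d$. Its first six edges show that $abcd$ is a clique, and its duration is at least $7L$ plus the weight of that clique. This proves the claim.

For $U=0$ all delays equal one. If we then keep only the edges directed towards the next layer and set their delays to zero, the same argument shows that a path of duration zero exists exactly when $\Gamma$ has a 4-clique.

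Now take an $N$-vertex instance of 4-clique detection, and make it 4-partite with four copies of its vertex set. Taking $q=r=N$ gives $nM=O(N^3)$, which proves~(ii).

For (i), let $r=N$ and $q=\lceil N^{x/(2y-x)}\rceil\le N$. Cut each of the last three parts into groups of $q$ vertices, padding the last group, and build one temporal graph for each triple of groups. Add to each a separate component so that $n=\Theta(q^{2/x})$, $m=\Theta(q^2)$ and $M=\Theta(qN)=\Theta(n^y)$. Building and solving all these instances takes time
\[
O\big((N/q)^3\,(qN+(q^3N)^{1-\eps})\big)=O(N^4/q^2+N^{4-\eps}).\qedhere
\]
\end{proof}

\subsection{An unconditional gap for monotone real circuits}

A \emph{monotone real circuit} has Boolean inputs, real constants, and gates of fan-in two. Each gate computes an arbitrary function $\mathbb R^2\to\mathbb R$ that is non-decreasing in both arguments. Fix a temporal graph $H$ with distinct vertices $s,t$, and a bound $\Delta$. The Boolean function $\mathrm{Fast}_{H,\Delta}$ has one input for each temporal edge of $H$. Its value is $1$ if the edges whose input is $1$ contain a temporal $st$-path of duration at most $\Delta$.

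\begin{theorem}\label{thm:monotone}
Consider temporal graphs with all delays one.
\begin{enumerate}
\item[(i)] For all $2\le m\le M$, there is an undirected $H$ with $O(\sqrt m)$ vertices, $O(m)$ underlying edges and $O(M)$ temporal edges such that every monotone real circuit for $\mathrm{Fast}_{H,7}$ has $\Omega(mM/\log^4M)$ gates.
\item[(ii)] For every $H$ and every constant $\Delta$, $O(mM+M\log M)$ gates suffice.
\item[(iii)] For every point temporal graph $H$ and every $\Delta$, $O(M)$ gates suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Gamma$ be the complete 4-partite graph with $q=\lfloor\sqrt m\rfloor$, $r=\lceil M/q\rceil$ and zero weights. Let $N=r+3q$ and $H=H_\Gamma$. Take a circuit for $\mathrm{Fast}_{H,7}$ with $Z$ gates. We may assume $Z\le N^4$. By Claim~\ref{clm:clique}, identifying some inputs and setting others to $1$ gives a circuit that decides whether a subgraph of $\Gamma$ contains a 4-clique.

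We evaluate this circuit on two kinds of subgraphs. For each of the $q^3r$ cliques $Q$, seen as a set of four vertices, $\Gamma_Q$ consists of the six edges inside $Q$. It is accepted. For each 3-colouring $\chi$ of the vertices, $\Gamma_\chi$ consists of the edges whose ends have different colours. It is rejected.

A vertex set is \emph{rainbow} if its colours are distinct. Under a uniformly random $\chi$, a set of at most three vertices is rainbow with probability at least $2/9$. This remains true if some of its vertices have already been given distinct colours. Choose an integer $p=O(\log N)$ with $2N^8(7/9)^p<2/9$.

We process the gates in topological order, discarding some cliques and some colourings along the way. A \emph{witness} for a node $g$ and a clique $Q$ is a set $S\subsetneq Q$ such that
\[
g(\Gamma_\chi)\ge g(\Gamma_Q)\quad\text{for every remaining $\chi$ under which $S$ is rainbow.}
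\]
Discarding colourings preserves witnesses. We maintain that every remaining clique has a witness at every processed node. For the input of an edge inside $Q$, the two ends of that edge form a witness. For other inputs and for constants, the empty set is a witness.

Let $g$ be a gate with children $g'$ and $g''$, at which each remaining $Q$ has witnesses $S'_Q$ and $S''_Q$. Suppose that more than $24(2p)^4$ remaining cliques have no witness at $g$. By the sunflower lemma~\cite{ER}, some $2p+1$ of them have all their pairwise intersections equal to one set $R$, where $|R|\le3$. Among these cliques, let $\mathcal Q'$ consist of $p$ with the largest values $g'(\Gamma_Q)$, and define $\mathcal Q''$ likewise from $g''$. Let $Q^*$ be a member of the sunflower outside $\mathcal Q'\cup\mathcal Q''$.

Discard every colouring under which $R$ is rainbow but no $S'_Q$ with $Q\in\mathcal Q'$ is rainbow. Do the same for the sets $S''_Q$ with $Q\in\mathcal Q''$. Once the colours of $R$ are fixed, the disjoint sets $Q\setminus R$ are coloured independently. We have therefore discarded at most a fraction $2(7/9)^p$ of all colourings. If $\chi$ remains and makes $R$ rainbow, then for some $Q\in\mathcal Q'$ we have
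\[
g'(\Gamma_\chi)\ge g'(\Gamma_Q)\ge g'(\Gamma_{Q^*}),
\]
and similarly $g''(\Gamma_\chi)\ge g''(\Gamma_{Q^*})$. Since the gate is monotone, $R$ is now a witness for $g$ and $Q^*$. Repeat this step until at most $24(2p)^4$ cliques lack a witness at $g$, and discard those cliques.

In total there are at most $ZN^4\le N^8$ steps, so the fraction of discarded colourings is less than $2/9$. If some clique remained at the end, its witness at the output would be rainbow under some remaining $\chi$, and the circuit would accept $\Gamma_\chi$. Hence all cliques are discarded, and $24(2p)^4Z\ge q^3r=\Omega(mM)$.

(ii) A path can be shifted later in time until it enters some edge at the last possible moment. It thus suffices to try the $O(\Delta M)$ departure times that precede the end of an interval by at most $\Delta$. For each of them, we compute the vertices reached after $1,\dots,\Delta$ time steps with $O(\Delta m)$ AND and OR gates. This uses bits stating whether $uv$ is available at a given time. One segment tree of OR gates for each underlying edge supplies all these bits, with $O(M\log M)$ gates in total.

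(iii) We write the usual scan~\cite{Wu} as a circuit. For $e=(u,v,\tau,\tau,1)$, let $\lambda_e$ be the latest departure time of a walk from $s$ that ends with $e$, or $-1$ if there is none. If $z_e$ is the input of $e$, then $\lambda_e=\min\{y_e,(T+1)z_e-1\}$. Here $y_e=\tau$ if $u=s$. Otherwise $y_e$ is the maximum of $-1$ and the values $\lambda_{e'}$ of the edges $e'$ that arrive at $u$ by time $\tau$. Prefix maxima at each vertex give all the $y_e$ with $O(M)$ gates, and the circuit is acyclic because delays are positive. The output is the OR of the tests $\lambda_e\ge\max\{0,\tau+1-\Delta\}$ over the edges $e$ with head $t$.
\end{proof}

\section{Algorithms for fastest temporal path}\label{sec:upper}

\subsection{Fastest temporal path with arbitrary delays}

\begin{theorem}\label{thm:main}
Let $2<\mu\le3$. The profiles from a source to all vertices of a temporal graph can be computed in $\tO(M+(n+K)n^{\mu-1})$ time if and only if $\mu$ is admissible. In particular, these profiles, all fastest durations from the source, and a fastest temporal $st$-path can be computed deterministically in $\tO(n^{1.993}M)$ time.
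\end{theorem}

The algorithm bisects the range of departure times. While the departure time varies in $[\alpha,\beta]$, each vertex $u$ is reached within its own interval $[P_u(\alpha),P_u(\beta)]$. These intervals can be far apart for different vertices. Still, an edge leaving $u$ needs individual attention only if it appears or disappears during the interval of $u$. We summarize all other edges by a distance matrix and by the vector $P(\beta)$.

We first deal with the disappearance of the permanent edges at time $T$. For each vertex $u$, add a vertex $u'$ and an edge $(u,u',0,T,0)$. Replace each original permanent edge $(u,v,0,T,\delta)$ by $(u',v,0,\infty,\delta)$. The profiles of the original vertices do not change. The number of vertices doubles, and only $K'=K+n$ edges have a bounded interval.

Say that $e=(u,v,\tau_1,\tau_2,\delta)$ is \emph{pending} at departure time $\tau$ if $P_u(\tau)<\tau_1$, \emph{expired} if $P_u(\tau)>\tau_2$, and \emph{open} otherwise. As $\tau$ grows, the state of $e$ can only advance in the order pending, open, expired. An edge with interval $[0,\infty]$ is always open.

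A \emph{window} is an interval $I=[\alpha,\beta]$ of departure times. We associate the following objects with it.
\begin{itemize}
\item $F_I$ is the set of edges whose states at $\alpha$ and $\beta$ differ, and $k_I=|F_I|$. Every other edge keeps one state throughout $I$.
\item $X_I$ consists of $s$ and the endpoints of the edges of $F_I$.
\item $S_I$ is the static digraph on $V$ formed by the edges that are open throughout $I$, weighted by their delays. Its distance function is $d_I$.
\end{itemize}
Each edge changes state at most twice. Hence any family of windows that overlap only in endpoints satisfies
\begin{equation}\label{eq:sum}
\sum_I k_I\le2K'.
\end{equation}
When we use a static edge of weight $w$ as a temporal edge, it acts by $\theta\mapsto\theta+w$.

\begin{proposition}\label{prop:window}
Let $\tau\in I=[\alpha,\beta]$.
\begin{enumerate}
\item[(a)] Let $X_I\subseteq X\subseteq V$, and let $S$ be a weighted digraph on $X$ whose distances agree with $d_I$. Give $s$ the start label $\tau$ and every other $v\in X$ the start label $P_v(\beta)$. Then the earliest arrival time at each $v\in X$ in $S\cup F_I$ is $P_v(\tau)$.
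\item[(b)] For every $v\in V$,
\[
P_v(\tau)=\min\Big\{P_v(\beta),\ \min_{x\in X_I}\big(P_x(\tau)+d_I(x,v)\big)\Big\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the proposed values are at least $P_v(\tau)$. An edge $uv$ of $S_I$ with delay $\delta$ is open at $\tau$, so \eqref{eq:edge} reads $P_v(\tau)\le P_u(\tau)+\delta$. Summing along a path gives
\[
P_v(\tau)\le P_u(\tau)+d_I(u,v)\qquad\text{for all }u,v\in V.
\]
We also have $P_v(\tau)\le P_v(\beta)$. This proves the inequality for (b). It also shows that $P(\tau)$ is bounded above by the start labels and satisfies~\eqref{eq:edge} on every edge of $S\cup F_I$. Induction along a walk then gives the inequality for (a).

We turn to the reverse inequalities. They are clear if $v=s$ or if $P_v(\tau)=P_v(\beta)$. So assume $v\ne s$ and $P_v(\tau)<P_v(\beta)$, and take a tight path from $s$ to $v$ in $G$ for the departure time $\tau$. None of its edges is expired at $\tau$.

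Suppose that one of its edges, $(x,y,\tau_1,\tau_2,\delta)$, is pending throughout $I$. Then $P_y(\beta)\le\tau_1+\delta=P_y(\tau)$. Following the rest of the path gives $P_v(\beta)\le P_v(\tau)$, a contradiction. Every edge of the path therefore belongs to $F_I$ or to $S_I$.

Consider a maximal subpath made of edges of $S_I$, say from $x$ to $y$. Then $x\in X_I$, and either $y\in X_I$ or $y=v$. Its edges are open and tight, so $P_y(\tau)\ge P_x(\tau)+d_I(x,y)$. For (a), replace each such subpath by a shortest path of $S$. The resulting walk in $S\cup F_I$ reaches $v$ by time $P_v(\tau)$. For (b), take $x=v$ if the last edge of the path is in $F_I$. Otherwise, take for $x$ the first vertex of the last such subpath.
\end{proof}

Algorithm~\ref{alg} applies this proposition recursively. In it, $D_I$ denotes the $|X_I|\times|V|$ matrix of the distances $d_I(x,v)$.

\begin{algorithm}[t]
\KwIn{A window $I=[\alpha,\beta]$, together with $P(\alpha)$, $P(\beta)$, $F_I$ and $D_I$.}
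\KwOut{All profiles $P_v$ restricted to $I$.}
\lIf{$\beta-\alpha\le1$}{output $P(\alpha)$ and $P(\beta)$, and return}
\lIf{$F_I=\emptyset$}{output $\tau\mapsto\min\{P_v(\beta),\tau+D_I[s,v]\}$ for each $v$, and return}
$\gamma:=\lfloor(\alpha+\beta)/2\rfloor$\;
Compute $P(\gamma)$ on $X_I$ by Proposition~\ref{prop:window}(a), with $S$ given by $D_I[X_I,X_I]$\;
Extend $P(\gamma)$ to $V$ by Proposition~\ref{prop:window}(b)\;
\For{$J=[\alpha,\gamma]$ and then $J=[\gamma,\beta]$}{
 Scan $F_I$ to find $F_J$ and the set $N_J$ of edges of $F_I$ that are open throughout $J$\;
 $C:=$ the distance matrix of the static digraph $S\cup N_J$ on $X_I$\;
 $D_J:=$ the rows of $C\star D_I$ indexed by $X_J$\;
 Recurse on $J$\;
}
\caption{One-to-all profiles on a window.}\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu$ is admissible. We call Algorithm~\ref{alg} on $I=[0,T]$. Two runs of Dijkstra's algorithm give $P(0)$ and $P(T)$, and hence $F_I$ and $S_I$. Repeated min-plus squaring gives $D_I$. This initialization takes $\tO(M+n^\mu)$ time.

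\smallskip
\textit{Correctness.}
If $F_I=\emptyset$, then $X_I=\{s\}$ and the output is correct by Proposition~\ref{prop:window}(b). The same proposition justifies the computation of $P(\gamma)$. An edge that keeps its state throughout $I$ also keeps it throughout $J$. Hence $F_J\subseteq F_I$, $X_J\subseteq X_I$ and $S_J=S_I\cup N_J$.

All edges of $N_J$ have their endpoints in $X_I$. Cutting a path of $S_J$ at these edges shows that $C[x,y]=d_J(x,y)$ for $x,y\in X_I$. Now take a shortest path of $S_J$ from $x\in X_I$ to any vertex $v$. Cut it after its last edge in $N_J$, or at $x$ if it has none. This shows that $d_J(x,v)=\min_{y\in X_I}(C[x,y]+d_I(y,v))$. So $D_J$ is correct.

\smallskip
\textit{Running time.}
For $h=O(n)$, a min-plus product of an $h\times h$ matrix by an $h\times O(n)$ matrix takes $\tO(hn^{\mu-1})$ time. Indeed, if $h\le n^{\mu-2}$, the naive $O(h^2n)$-time method is fast enough. Otherwise we use $O(n/h)$ square products, whose entries are polynomially bounded in $h$. They cost $\tO(nh^{\mu-1})\subseteq\tO(hn^{\mu-1})$.

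Consider a call that recurses. It has $k_I\ge1$ and $h=|X_I|=O(\min\{k_I,n\})$. Computing $P(\gamma)$ and scanning $F_I$ take $\tO(h^2+k_I+hn)$ time. The matrices $C$ and $D_J$ need $O(\log n)$ products of the above kind. The call thus costs $\tO(k_In^{\mu-1})$, which also pays for the $O(n)$ output of any child that is a leaf. The recursion has $O(\log T)$ levels, and \eqref{eq:sum} applies to each of them. The total is $\tO(K'n^{\mu-1})$, as required. Since $n+K=O(M)$, the last sentence of the theorem follows from (F1).

\smallskip
\textit{Converse.}
Let $Y$ and $Z$ be $n\times n$ matrices. After shifting the entries and replacing $\infty$ by a large number, we may assume that they lie in $[0,U]$. Put $\Lambda=2U+1$ and $T=(n+1)\Lambda$. Take vertices $s$ and $u_i,v_i,w_i$ for $1\le i\le n$. The edge $su_i$ is present at time $i\Lambda$ with delay zero. The edges $u_iv_k$ and $v_kw_j$ are permanent, with delays $Y[i,k]$ and $Z[k,j]$.

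Starting at time $i\Lambda$, one can reach $w_j$ through $u_i$ before time $(i+1)\Lambda$, so the later edges at $s$ do not help. Thus $P_{w_j}(i\Lambda)=i\Lambda+(Y\star Z)[i,j]$. This instance has $3n+1$ vertices, $K=n$ and $M=O(n^2)$. A profile algorithm with the stated running time therefore computes $Y\star Z$ in $\tO(n^\mu)$ time.
\end{proof}

\noindent{\bf Remarks.}
The algorithm of~\cite{BZ} accepts real entries. If arithmetic on times has unit cost, Algorithm~\ref{alg} therefore works for any $T$, at the price of a factor $O(\log T)$.

There is also a converse for a single fastest path. Take $r=1$ in Claim~\ref{clm:clique}, with the vertex of $A$ joined to all others by edges of weight zero. Then $K=O(n)$. So for $c\ge2$, finding a fastest path in $\tO(M+(n+K)n^{c-1})$ time gives a minimum-weight triangle in $\tO(n^c)$ time.

\subsection{Fastest temporal path with small delays}

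\begin{theorem}\label{thm:small}
Let $\omega$ be as in \textup{(F2)}, and suppose that all delays are at most $W$, where $W\ge1$. The $st$-profile and a fastest temporal $st$-path can be computed, correctly with high probability, in time
\[
\tO(M+W(n+K)n^{\omega-1})\subseteq\tO(Wn^{\omega-1}M).
\]
If all delays are zero, the profiles from $s$ to all vertices can be computed deterministically in $\tO(n^{\omega-1}M)$ time.
\end{theorem}

Distances between the vertices of $X_I$ can be of order $nW$, which is too large for a direct use of (F2). We therefore keep about $k_I$ extra random vertices, which cut long paths into short pieces.

\begin{proof}
If all delays are zero, the products in Algorithm~\ref{alg} are Boolean, and its analysis holds with $\omega$ in place of $\mu$.

In the general case, transform the permanent edges as before, and add isolated vertices so that the number $n$ of vertices is a power of two. We use the same tree of windows as Algorithm~\ref{alg}. This tree and the graphs $S_I$ depend only on $G$ and $s$.

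Order the vertices uniformly at random. For each power of two $\kappa\le n$, let $R_\kappa$ consist of the first $\kappa$ vertices. Put $h_\kappa=c(n/\kappa)\log_2n$ for a large integer constant $c$. Let $S_{I,\kappa}$ be the digraph on $X_I\cup\{t\}\cup R_\kappa$ that has an edge $xy$ of weight $d_I(x,y)$ whenever $d_I(x,y)\le Wh_\kappa$.

\begin{claim}\label{clm:sample}
With high probability, for all windows $I$ of the tree and all $\kappa$, the distances of $S_{I,\kappa}$ agree with $d_I$.
\end{claim}

Fix a simple shortest path in $S_I$ for each $I$ and each pair at finite distance. A given set of $h_\kappa$ consecutive vertices on such a path misses $R_\kappa$ with probability at most $(1-\kappa/n)^{h_\kappa}\le n^{-c}$. There are polynomially many such sets, so with high probability all of them are hit. Successive vertices of $S_{I,\kappa}$ on a fixed path are then at most $h_\kappa$ edges apart, so they are joined by an edge of $S_{I,\kappa}$. This proves the claim, and we assume its conclusion from now on.

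Let $\kappa_I$ be the least power of two that is at least $\min\{n,k_I+1\}$. For $\kappa\ge\kappa_I$, the graph $S_{I,\kappa}$ has $O(\kappa)$ vertices. The call on $I$ now receives $S_{I,\kappa_I}$ instead of $D_I$, and it receives $P(\alpha)$ and $P(\beta)$ only on the vertices of that graph. Proposition~\ref{prop:window}(a) gives $P(\gamma)$ on the same vertices in $\tO(\kappa_I^2+k_I)$ time. These values determine $F_J$ and $N_J$, and they include all the values that the children need. At a leaf we output only $P_t$, computing $d_I(s,t)$ in $S_{I,\kappa_I}$ when $F_I=\emptyset$.

It remains to build $S_{J,\kappa_J}$ for a child $J$. Start with $\kappa=\kappa_I$. As in the proof of Theorem~\ref{thm:main}, the distances of $S_{I,\kappa}\cup N_J$ agree with $d_J$. Computing those that are at most $Wh_\kappa$ gives $S_{J,\kappa}$. While $\kappa>\kappa_J$, compute the distances of $S_{J,\kappa}$ that are at most $Wh_{\kappa/2}=2Wh_\kappa$. By Claim~\ref{clm:sample} they give $S_{J,\kappa/2}$, and we halve $\kappa$. By (F2), each of these $O(\log n)$ computations costs
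\[
\tO(Wh_\kappa\kappa^\omega)=\tO(Wn\kappa^{\omega-1})\subseteq\tO(W\kappa_In^{\omega-1}).
\]
The root is initialized in the same way from $S_{[0,T]}$ and $\kappa=n$, in $\tO(M+Wn^\omega)$ time. Every call that recurses has $\kappa_I=O(k_I)$, so summing with~\eqref{eq:sum} gives the stated bound. If the claim fails and this bound is exceeded, we stop the algorithm.
\end{proof}

\subsection{Fastest durations between all pairs}

\begin{theorem}\label{thm:allpairs}
The fastest durations between all pairs of vertices of a temporal graph can be computed deterministically in $\tO(n^{1.9999}M)$ time.
\end{theorem}

We may assume that $n$ is large. Put $g=\lceil n^{0.0001}\rceil$ and $k=\lceil n^{3/4}\rceil$. The proof performs $k$ runs of Dijkstra's algorithm at once, using the next proposition.

\begin{proposition}\label{prop:batch}
Let $S$ be a static digraph on $n$ vertices with non-negative weights, and let $F$ be a set of temporal edges on the same vertices. Given $k$ vectors of start labels, the $k$ vectors of earliest arrival times in $S\cup F$ can be computed in $\tO(kn^2/g+k|F|)$ time, provided that all finite numbers are polynomially bounded integers.
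\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:allpairs}]
Consider an edge $e$ with tail $u$ and ending time $\tau_2$. Let $\rho_e(t)$ be the earliest arrival time at $t$ when starting from $u$ at time $\tau_2$. Let $\lambda_e(s)$ be the latest time at which one can start from $s$ and be at $u$ by time $\tau_2$, or $-\infty$ if there is none. For $s\ne t$, the fastest duration from $s$ to $t$ equals
\[
\min_e\big(\rho_e(t)-\lambda_e(s)\big).
\]
Indeed, concatenating the two walks shows that each term is at least the fastest duration. Conversely, a fastest path can be shifted later until it enters some edge $e$ at its ending time, and the term of that edge is at most its duration.

These minima form a min-plus product of an $n\times M$ matrix by an $M\times n$ matrix, which takes $\tO(n^{1.993}M)$ time. The vectors $\lambda_e$ are obtained from earliest arrival times in the reversed graph, whose edges are $(v,u,2T-\tau_2-\delta,2T-\tau_1-\delta,\delta)$. It thus suffices to compute $P(\tau)$ for $M$ given pairs $(s,\tau)$ of a source and a departure time. If $M\le n^2/g$, separate runs of Dijkstra's algorithm take $\tO(M^2)\subseteq\tO(Mn^2/g)$ time. So assume $M>n^2/g\ge nk$.

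Store the temporal edges of each underlying edge in a range tree keyed by $(\tau_1,\tau_2)$, with the minima of $\delta$ and of $\tau_1+\delta$ at its nodes. This takes $\tO(M)$ time. Afterwards, an underlying edge can be relaxed in polylogarithmic time, so one run of Dijkstra's algorithm costs $\tO(n^2)$.

For each source, sort its distinct departure times and cut them into consecutive groups of size $k$, the last one possibly smaller. There are at most $M/k+n=O(M/k)$ groups in all. Let $I=[\alpha,\beta]$ be the window spanned by a group. We compute $P(\alpha)$ and $P(\beta)$ directly. Range queries then list $F_I$ and give the lightest edge of $S_I$ between each pair of vertices, in $\tO(n^2+k_I)$ time. Apply Proposition~\ref{prop:window}(a) with $X=V$ and $S=S_I$. By Proposition~\ref{prop:batch}, the whole group takes $\tO(kn^2/g+kk_I)$ time.

As in~\eqref{eq:sum}, the numbers $k_I$ sum to at most $2M$ for each source. The total time is $\tO(Mn^2/g+knM)=\tO(Mn^2/g)$.
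\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:batch}]
Treat the missing edges of $S$ as having infinite weight. Put $D=g^{48}$ and partition the vertices into \emph{buckets} of size $D$, adding isolated vertices if necessary. The $k$ runs proceed together in at most $gD$ \emph{rounds}. In each round, every run settles its next $\lceil n/(gD)\rceil$ vertices, or all the remaining ones.

Within a run, a bucket is \emph{dirty} if one of its vertices has been settled in the current round, and \emph{clean} otherwise. To make a step, the run settles an unsettled vertex $u$ of minimum label and does the following.
\begin{enumerate}
\item It relaxes the edges of $F$ that leave $u$.
\item It relaxes the edges of $S$ from $u$ to all dirty buckets. If the bucket of $u$ has just become dirty, it also relaxes the edges of $S$ into that bucket from all vertices settled in this round.
\item For each clean bucket that has unsettled vertices, it relaxes one lightest edge of $S$ from $u$ to these vertices.
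\end{enumerate}
At the end of a round, one min-plus product of a $k\times n$ matrix by the weight matrix of $S$ relaxes all edges of $S$ that leave settled vertices, in all runs.

\smallskip
\textit{Correctness.}
Suppose that an edge $uv$ from a settled vertex to an unsettled one has not been relaxed. Then $u$ was settled in the current round, and the bucket of $v$ is clean. In step 3 we relaxed an edge $uv'$ into this bucket that is no heavier than $uv$. Since the bucket is clean, $v'$ is still unsettled. So no omitted relaxation could produce a value below the minimum label of an unsettled vertex. Each vertex that we settle is therefore a valid choice for Dijkstra's algorithm, and it has the same label as it would have there.

\smallskip
\textit{Running time.}
Step 1 costs $\tO(k|F|)$ in total. Step 2 relaxes $O((n/(gD))^2D)$ edges per run and per round, hence $O(kn^2/g)$ edges in total. By (F1), the product at the end of a round takes $\tO((n/k)^2k^{2.993})=\tO(kn^2/k^{0.007})$ time. There are at most $g^{49}$ rounds, and $k^{0.007}\ge n^{0.00525}\ge g^{50}$. These products thus cost $\tO(kn^2/g)$.

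For step 3, sort each bucket $B$ by the weight of the edge from $u$, once for each $u$, and cut the sorted list into $g$ \emph{segments} of size $D/g$. This takes $\tO(n^2)$ time. At the start of a round, form two $0/1$ matrices for each bucket $B$. The first is $k\times D$, and its rows indicate the unsettled vertices of $B$ in each run. The second is $D\times ng$, and its columns indicate the segments of $B$. An entry of their product is non-zero exactly when the segment contains a vertex that is unsettled in that run. This information stays valid as long as $B$ is clean in that run.

Since $k\ge D^{18}$, we can apply (F3) to each block of $k$ columns. As $D^{0.063}\ge g^3$, the preprocessing over all rounds and buckets costs
\[
O\Big(gD\cdot\frac nD\cdot\frac{ng}{k}\cdot\frac{k^2}{g^3}\Big)=O(kn^2/g).
\]
To perform step 3 for one bucket, we query its $g$ segments for $u$ and scan the first one that contains an unsettled vertex. This takes $O(gD^{0.437}+D/g)=O(D/g)$ time. Over $k$ runs, $n$ vertices and $n/D$ buckets, the cost is again $O(kn^2/g)$. Priority queue operations add a logarithmic factor.
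\end{proof}

\section{Conclusion}\label{sec:conclusion}

The answer to the question of~\cite{source} depends on the kind of computation. The bound $mM$ is the right one for monotone real circuits with unit delays and bounded duration, and conditionally for combinatorial algorithms. General algorithms beat it on dense graphs, and the cost of profiles per non-permanent edge is governed exactly by the min-plus product. Two questions remain open.

First, we have not determined the best exponent $c$ in a bound $\tO(n^cM)$ for a single fastest path. The converse in Theorem~\ref{thm:main} concerns profiles, and it uses instances in which most edges are permanent. By Claim~\ref{clm:clique}, any such bound gives a minimum-weight 4-clique in $\tO(N^{c+2})$ time. Theorem~\ref{thm:main} gives $c=\mu-1$, which matches the time $N^{\mu+1}$ obtained by solving that problem with $N$ min-plus products. For bounded delays, the infimum of $c$ lies between $1$ and $5/4$ unless 4-clique detection is truly subcubic. Under the same assumption, it equals $1$ if matrix multiplication has exponent $2$.

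Second, is there an $O(m^{1-\eps}M)$-time algorithm at every density? It would solve the directed minimum-weight cycle problem in $O(m^{2-\eps})$ time, which to our knowledge is open for sparse graphs (see~\cite{LVW}). To see this, take a digraph on $\{1,\dots,n\}$ with weights in $[1,U]$, and put $\Lambda=nU+1$. Add a copy $\bar v$ of each vertex $v$ that receives the same incoming edges, and make all edges permanent with their weights as delays. Then add edges of delay zero from $s$ to $v$ at time $v\Lambda$, and from $\bar v$ to $t$ during $[v\Lambda,(v+1)\Lambda-1]$. A path of duration less than $\Lambda$ must lead from some $v$ to its own copy. The fastest duration is therefore the minimum weight of a cycle, whenever a cycle exists.

\begin{thebibliography}{99}\small
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
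\bibitem{AB} N. Alon and R. Boppana. The monotone circuit complexity of Boolean functions. \emph{Combinatorica} 7, 1987.
\bibitem{AGM} N. Alon, Z. Galil and O. Margalit. On the exponent of the all pairs shortest path problem. \emph{J. Comput. Syst. Sci.} 54, 1997.
\bibitem{source} G. Aubian, F. Brunelli, F. Dragan, G. Ducoffe, M. Habib, A. Ibiapina and L. Viennot. Complexity gaps between point and interval temporal graphs for some reachability problems. arXiv:2501.11380, 2025.
\bibitem{BZ} I. Barouch Essayag and A. L. Zabokritskiy (Yohananov). Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
\bibitem{BNS} J. van den Brand, D. Nanongkai and T. Saranurak. Dynamic matrix inverse: improved algorithms and matching conditional lower bounds. \emph{FOCS}, 2019.
\bibitem{BKN} K. Bringmann, M. K\"unnemann and A. Nusser. Fr\'echet distance under translation: conditional hardness and an algorithm via offline dynamic grid reachability. arXiv:1810.10982, 2018.
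\bibitem{BFJ} B.-M. Bui-Xuan, A. Ferreira and A. Jarry. Computing shortest, fastest, and foremost journeys in dynamic networks. \emph{Int. J. Found. Comput. Sci.} 14, 2003.
\bibitem{DOS} F. Dehne, M. Omran and J.-R. Sack. Shortest paths in time-dependent FIFO networks. \emph{Algorithmica} 62, 2012.
\bibitem{Dreyfus} S. Dreyfus. An appraisal of some shortest-path algorithms. \emph{Oper. Res.} 17, 1969.
\bibitem{EG} F. Eisenbrand and F. Grandoni. On the complexity of fixed parameter clique and dominating set. \emph{Theor. Comput. Sci.} 326, 2004.
\bibitem{Eppstein} D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms} 17, 1994.
\bibitem{ER} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35, 1960.
\bibitem{FHS} L. Foschini, J. Hershberger and S. Suri. On the complexity of time-dependent shortest paths. \emph{Algorithmica} 68, 2014.
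\bibitem{HC} A. Haken and S. Cook. An exponential lower bound for the size of monotone real circuits. \emph{J. Comput. Syst. Sci.} 58, 1999.
\bibitem{JX} C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. \emph{STOC}, 2022.
\bibitem{Jukna} S. Jukna. Combinatorics of monotone computations. \emph{Combinatorica} 19, 1999.
\bibitem{LVW} A. Lincoln, V. Vassilevska Williams and R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. \emph{SODA}, 2018.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.
\bibitem{Pass} R. Pass. Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627, 2026.
\bibitem{Pudlak} P. Pudl\'ak. Lower bounds for resolution and cutting plane proofs and monotone computations. \emph{J. Symb. Log.} 62, 1997.
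\bibitem{Razborov} A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Dokl. Akad. Nauk SSSR} 281, 1985.
\bibitem{SVXY} B. Saha, V. Vassilevska Williams, Y. Xu and C. Ye. Fine-grained optimality of partially dynamic shortest paths and more. arXiv:2407.09651, 2024.
\bibitem{SY} B. Saha and C. Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.
\bibitem{Spira} P. Spira. A new algorithm for finding all shortest paths in a graph of positive arcs in average time $O(n^2\log^2n)$. \emph{SIAM J. Comput.} 2, 1973.
\bibitem{Wu} H. Wu, J. Cheng, Y. Ke, S. Huang, Y. Huang and H. Wu. Efficient algorithms for temporal path computation. \emph{IEEE Trans. Knowl. Data Eng.} 28, 2016.
\bibitem{Zwick} U. Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM} 49, 2002.
\end{thebibliography}

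\end{document}
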